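\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\VD}{\mathrm{VD}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Fan}{\textsc{Fan}}

\title{Fully dynamic Voronoi diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to keep the graph of a planar Voronoi diagram in explicit form while sites are inserted and deleted.
If an update changes the number of edges of $K$ cells, then any algorithm must modify $\Omega(K)$ pointers.
We present a deterministic data structure that modifies $O(K)$ pointers of the diagram and takes $O(K\log^7 n)$ amortized time, where $n$ is the largest number of sites.
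It is therefore optimal, up to a polylogarithmic factor, on every sequence of updates.
Allen, Barba, Iacono and Langerman obtained this bound for insertions of sites in convex position.
For arbitrary sites, the best published bounds were $\tilde O(n^{3/4})$ amortized time for insertions alone, and time linear in the size of the removed cell for a deletion.

We also extend the $O(\sqrt n)$ amortized bound on the number of changes from sequences of insertions to all sequences in which every deleted site has survived at least $\sqrt n$ updates.
As a result, incremental, decremental and sliding-window Voronoi diagrams can all be maintained explicitly in $O(\sqrt n\log^7 n)$ amortized time per update.
\end{abstract}

\section{Introduction}

Let $S$ be a set of at most $n$ sites in the plane, with Voronoi diagram $\VD(S)$ and Delaunay triangulation $\DT(S)$.
The classical methods update these structures in time proportional to the size of the cell that appears or disappears; for a deletion this follows from the algorithm of Aggarwal, Guibas, Saxe and Shor~\cite{AGSS}.
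Cells are small on average when the updates are random~\cite{DMT}, but in general every update may involve a cell with $\Omega(n)$ edges.

The size of the cell can greatly overstate the change to the \emph{graph} of the diagram.
Place two sites close together near the center of a ring of $n$ other sites, and delete one of the two.
About $n/2$ Voronoi vertices move, yet the graph loses a single edge: the surviving site takes over the whole chain that bounded its neighbor.
Aronov et al.~\cite{Aronov} proposed to measure an update by the number of \emph{links} and \emph{cuts} (edge insertions and removals) that it requires, and proved an $O(\log n)$ amortized bound for sites inserted in order along a convex curve.
Allen, Barba, Iacono and Langerman~\cite{ABIL} proved an $O(\sqrt n)$ amortized bound for arbitrary insertions.
For insertions in convex position, where the diagram is a tree, they also gave an algorithm that takes $O(\log^7 n)$ amortized time per necessary change.

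For arbitrary sites, Arseneva et al.~\cite{AIKLZ} support insertions in $\tilde O(n^{3/4})$ amortized time.
They ask whether the gap to $\sqrt n$ can be closed and whether the time can be made to depend on the number of changes.
They also observe that, once deletions are allowed, $\Omega(n)$ changes per update can be forced.
Thus a useful bound for the fully dynamic problem has to depend on the sequence of updates.
Nearest-neighbor queries alone can be supported with polylogarithmic update time~\cite{Chan10,Chan20}, but these structures do not contain the diagram.

\subsection*{Flarbs and their inverses}
In the terminology of~\cite{ABIL}, an insertion performs a \emph{flarb}: it removes a subtree of the diagram and puts a new face in its place.
A deletion performs the inverse operation.
Both have the same combinatorial cost, but they pose different algorithmic problems.
Before an insertion the subtree is already stored, and the task is to find where it branches and ends.
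Before a deletion the subtree does not exist yet, and we must certify that long chains of it have the expected shape without looking at their edges.

\subsection*{Results}
Let the \emph{cost} $K$ of an update be the number of cells whose number of edges changes, counting the cell that appears or disappears.
This is, within a constant factor, the number of links and cuts in~\cite{ABIL}, and every algorithm that maintains the diagram explicitly needs $\Omega(K)$ time.

Our main result (Theorem~\ref{thm:main}) is a deterministic data structure that handles any sequence of insertions and deletions of arbitrary sites in $O(K\log^7 n)$ amortized time per update.
The graph is stored with ordinary pointers at all times, and an update changes $O(K)$ of them.

We complement this with a combinatorial bound (Theorem~\ref{thm:comb}).
Any $N$ updates have total cost $O(N\sqrt n+\nu n)$, where $\nu$ is the largest number of deleted sites with pairwise disjoint lifetimes.
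Together, the two results give $O(\sqrt n\log^7 n)$ amortized time in each of the following settings:
\begin{itemize}
\item Sites are only inserted. With Theorem~\ref{thm:main}, this answers both questions of~\cite{AIKLZ}.
\item A set of sites is inserted and then deleted in an order that is not known in advance.
\item The sites are the most recent points of a stream, in a window of fixed size.
\item Updates are arbitrary, except that no site is deleted within $\sqrt n$ updates of its insertion.
\end{itemize}
Our time bounds are amortized and concern the Euclidean nearest-point diagram.
We do not obtain them for farthest-point diagrams or for general convex hulls in $\mathbb R^3$.

\subsection*{Outline}
Section~\ref{sec:flarb} reduces an update to finding a description of size $O(K)$, and Section~\ref{sec:comb} proves the combinatorial bound.
Section~\ref{sec:fan} contains the main new ingredient.
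The positions from which a site can take over a given chain of neighbors form an intersection of discs and halfplanes.
We show that these appear on each side of the intersection in the order of the chain, although the discs have arbitrary radii.
The intersection can therefore be maintained under splitting and concatenation of chains, in the manner of Overmars and van Leeuwen~\cite{OvL}; Agarwal et al.~\cite{ACHM} adapt the same structure to pseudo-lines and unit discs.
The discs in question belong to the \emph{ears} that Devillers~\cite{Devillers} uses to delete a site.

Section~\ref{sec:ds} presents the data structure.
It avoids informing all neighbors of a cell about a change by playing the \emph{flipping game} of Kaplan and Solomon~\cite{KS}, which we analyze as in Brodal and Fagerberg~\cite{BF}.
Insertions use Chan's structure to search among discs, as in~\cite{ABIL,AIKLZ}.
We store only an outer approximation of each cell, similar to that of the sandwich algorithm~\cite{Rote}.
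It is refined whenever it misleads us, and planarity bounds how often this happens.

\section{The flarb and its inverse}\label{sec:flarb}

We work in the real RAM with square roots.
Discs are open, the \emph{disc} of a triangle is the one bounded by its circumcircle, and the \emph{height} of a point is its $y$-coordinate.
Among sites present at the same time, no two have the same height, no three are collinear and no four are cocircular.
As in the usual incremental algorithm~\cite{deBerg}, three permanent sites form a triangle that contains all others.
They can be placed symbolically far away, and their cells then play the role of the cycle at infinity in~\cite{ABIL}.
A sequence of updates starts from these three sites.
We write $N$ for its length and $n$ for the largest number of sites present at one time.

The diagram is stored \emph{explicitly} as follows.
The Voronoi edge between sites $s$ and $t$, or equivalently the Delaunay edge $st$, consists of two \emph{darts} that point to each other.
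One belongs to $s$ and the other, its \emph{twin}, belongs to $t$.
The darts of $s$ form a doubly linked cycle in counterclockwise order, and $s$ points to one of them.
Their number is the \emph{degree} of $s$.
As in~\cite{ABIL}, the coordinates of Voronoi vertices are computed on demand.

\subsubsection*{Preserved sites and runs}
Consider the insertion or deletion of a site $q$, and let $S$ be the set of the other sites.
A triangle of $\DT(S)$ is \emph{in conflict} if its disc contains $q$.
It is standard~\cite{deBerg} that these triangles form a triangulation, without interior vertices, of a polygon $P$ that is star-shaped from $q$.
Replacing the diagonals of this triangulation by edges from $q$ to all vertices of $P$ gives $\DT(S\cup\{q\})$.

We orient $P$ counterclockwise.
The \emph{apex} of a side of $P$ is the third vertex of the conflict triangle on that side.
A vertex of $P$ is \emph{preserved} if the update does not change its degree.
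Equivalently, it has exactly one diagonal; equivalently, it lies in exactly two conflict triangles; equivalently, its two sides have the same apex.

\begin{definition}
The \emph{cost} $K$ of the update is one plus the number of vertices of $P$ that are not preserved.
Let $Z$ consist of $q$ and these vertices; if $P$ has at most four vertices, we put all of them in $Z$.
A \emph{run} is a maximal sequence of consecutive vertices of $P$ outside $Z$.
\end{definition}

\begin{lemma}\label{lem:runs}
We have $|Z|\le K+2$, and there are at most $|Z|$ runs.
Every conflict triangle has a vertex in $Z$.
The diagonals of the vertices of a run all lead to the same site of $Z$, called the \emph{hub} of the run, and they are consecutive around it.
\end{lemma}
\begin{proof}
The claims are immediate if $P$ has at most four vertices, so suppose that it has more.
If both ends of a diagonal were preserved, the two triangles on that diagonal would be all of $P$.
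Hence every diagonal, and so every conflict triangle, has a vertex in $Z$.
The diagonals of two consecutive preserved vertices both lead to the apex of the side between them.
Finally, runs are separated by sites of $Z$.
\end{proof}

\subsection{Combinatorial cost of an update}

The \emph{plan} of the update lists the sites of $Z\setminus\{q\}$ in their order along $P$, and the ends and the hub of every run.
It also lists the diagonals at each site of $Z\setminus\{q\}$ in counterclockwise order, where those that lead to one run form a single item.
By planarity, the plan has size $O(K)$.

\begin{lemma}\label{lem:cost}
Every algorithm that maintains the diagram explicitly changes at least $K-1$ pointers during the update.
Given the plan, $O(K)$ pointer changes suffice.
\end{lemma}
\begin{proof}
If the degree of a site changes, then either its own pointer or a pointer on its old cycle changes.
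The cycles of different sites are disjoint, which gives the lower bound.

To insert $q$, take for each run the darts of the hub that lead to the run, and move them as one sublist into the cycle of $q$.
Their order is already correct, and their twins are not touched.
Then remove the diagonals with both ends in $Z$, and join $q$ to every other site of $Z$.
To delete $q$, reverse these steps.
\end{proof}

\section{The combinatorial upper bound}\label{sec:comb}

The $O(\sqrt n)$ bound of~\cite{ABIL} uses a potential that deletions can increase.
We instead divide time into phases and treat separately the few sites that are updated in a phase.

\begin{lemma}\label{lem:red}
Color at most $b$ sites red, including $q$, and color the others blue.
If $\tau$ conflict triangles have three blue vertices, then $K\le 5b+3\tau$.
\end{lemma}
\begin{proof}
At most $b+3\tau$ sites are red or belong to a blue conflict triangle.
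Let $a$ be any other vertex of $P$ that is not preserved, so that every conflict triangle at $a$ has a red vertex.
If there is only one such triangle, then $a$ is next to a red site along $P$.
This accounts for at most $2b$ vertices.

Otherwise $a$ lies in at least three conflict triangles, and so it has at least two red neighbors in the triangulation of $P$.
Draw $q$ outside $P$ and join it to $a$ as well.
If there are $x$ vertices of this kind, we obtain a simple planar bipartite graph with at most $x+b$ vertices and at least $3x$ edges.
Thus $3x\le 2(x+b)$, that is, $x\le 2b$.
\end{proof}

The \emph{lifetime} of a deleted site is the interval of updates from its insertion to its deletion.
A point that is inserted again counts as a new site.

\begin{theorem}\label{thm:comb}
A sequence of $N$ updates has total cost $O(N\sqrt n+\nu n)$, where $\nu$ is the largest number of deleted sites with pairwise disjoint lifetimes.
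\end{theorem}
\begin{proof}
Divide the sequence into phases of $b=\lceil\sqrt n\rceil$ updates.
Let $\nu_j$ be the largest number of pairwise disjoint lifetimes contained in phase $j$, so that $\sum_j\nu_j\le\nu$.
In phase $j$, color red the sites that are inserted or deleted.
The blue sites are present throughout the phase.

A blue conflict triangle is one of the at most $2n$ Delaunay triangles of the blue sites, and it appears or disappears at the update in question.
Such a triangle is absent exactly when a red site lies in its disc.
If it disappears and later reappears, then the site that destroyed it has been deleted in between.
It therefore appears or disappears at most $2\nu_j+2$ times in the phase.
By Lemma~\ref{lem:red}, the phase costs $O(b^2+n\nu_j+n)$.
There are at most $N/b+1$ phases and $N\ge n-3$, so the bound follows.
\end{proof}

\section{Fan trees}\label{sec:fan}

In this section we show how to test, in polylogarithmic time, whether a site can serve as the hub of a long sequence of other sites.

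\subsection{Where can a hub lie?}

Let $a_1,\dots,a_m$ be a sequence of \emph{entries}, each of which is a site or a \emph{blank}, with no site repeated.
Suppose that $a_{u-1},a_u,a_{u+1}$ are sites.
If they make a right turn, let $C_u$ be the open halfplane to the left of the directed line $a_{u-1}a_u$.
If they make a left turn, let $C_u$ be the intersection of this halfplane with the disc of $a_{u-1}a_ua_{u+1}$.
For all other indices $u$, let $C_u$ be empty.
Each $C_u$ is open and convex.
We write $v^\perp$ for the vector $v$ rotated counterclockwise by $\pi/2$.

\begin{observation}\label{obs:local}
Let the triangles $pa_{u-1}a_u$ and $pa_ua_{u+1}$ be counterclockwise, with circumcenters $c_u$ and $c_{u+1}$.
Then $p\in C_u$ if and only if $a_{u+1}$ lies outside the closed disc of the first triangle.
In that case, $c_{u+1}-c_u$ is a positive multiple of $(a_u-p)^\perp$.
\end{observation}
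\begin{proof}
For a left turn, the equivalence holds because the in-circle determinant is alternating.
For a right turn, $a_u$ lies inside the triangle $pa_{u-1}a_{u+1}$, and both conditions are true.
For the last claim, both centers lie on the bisector of $p$ and $a_u$.
As a center moves along it in direction $(a_u-p)^\perp$, the part of the disc on the side of $a_{u+1}$ grows.
\end{proof}

For an interval $I$ of indices, let $W_I$ be the set of points of $\bigcap_{u\in I}C_u$ that are strictly lower than all of $a_{u-1},a_u,a_{u+1}$ for $u\in I$.
The heights of the points of $W_I$ form an open interval $G_I$.
For $y\in G_I$, let $L_I(y)<R_I(y)$ be the abscissas, possibly infinite, of the ends of the horizontal section of $W_I$ at height $y$.
The function $L_I$ is convex and $R_I$ is concave.
If $I$ is a single index, each of them is either identically infinite or a single arc of a line or circle.

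The following lemma is the key to deletions.

\begin{lemma}\label{lem:order}
Let $A$ and $B$ be consecutive intervals of indices, with $A$ first, and let $y<y'$ be heights in $G_{A\cup B}$.
Then neither of the following can occur:
\begin{enumerate}
\item $L_A(y)>L_B(y)$ and $L_B(y')>L_A(y')$;
\item $R_B(y)<R_A(y)$ and $R_A(y')<R_B(y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a point $z$ lower than $a_{u-1}$ and $a_u$, let $\phi_u(z)$ be the signed angle from $a_{u-1}-z$ to $a_u-z$.
This is a continuous function of $z$.
By the inscribed angle theorem, there is a $\theta_u\ge0$ such that $z\in C_u$ if and only if $\phi_u(z)>\theta_u$.

Suppose that the first case occurs.
Let $C_i$, with $i\in A$, determine $L_A(y)$, and let $C_j$, with $j\in B$, determine $L_B(y')$.
The point $r=(L_B(y'),y')$ lies in $W_A$ and on the boundary of $C_j$, so $\phi_i(r)>\theta_i$ and $\phi_j(r)=\theta_j$.
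Choose $p\in W_{A\cup B}$ at height $y$, so close to the left end of the section that $\phi_i(p)<\phi_i(r)$.
Since $p\in C_j$, we also have $\phi_j(p)>\phi_j(r)$.
Let $F_u$ be the disc of $pa_{u-1}a_u$ and let $c_u$ be its center.
The two inequalities say that
\begin{equation}\label{eq:inout}
r\in F_i\qquad\text{and}\qquad r\notin F_j .
\end{equation}

The site $a_{j-1}$ is in the closure of $C_j$ and is higher than $r$.
Hence the segment from $p$ to $a_{j-1}$ crosses height $y'$ inside $C_j$, and therefore to the right of $r$.
As seen from $p$, the sites $a_i,\dots,a_{j-1}$ appear in counterclockwise order in the upper halfplane.
So all of them lie to the right of the ray from $p$ through $r$.
By Observation~\ref{obs:local},
\[
\langle c_{u+1}-c_u,\;r-p\rangle>0\qquad\text{for } i\le u<j .
\]
Now $r\in F_u$ if and only if $2\langle c_u-p,\,r-p\rangle>|r-p|^2$.
Thus $r\in F_i$ implies $r\in F_j$, which contradicts~\eqref{eq:inout}.

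In the second case, let $r=(R_A(y'),y')$ lie on the boundary of $C_i$ with $i\in A$.
Take $p$ near the right end of the section at height $y$, which is determined by some $C_j$ with $j\in B$.
As before, $r\in F_j$ and $r\notin F_i$.
The segment $pa_i$ passes to the left of $r$, so $a_i,\dots,a_{j-1}$ all lie to the left of the ray.
The inner products above are now negative, and $r\in F_j$ implies $r\in F_i$, again a contradiction.
\end{proof}

\subsection{Maintaining the possible hubs}

\begin{definition}
For a point $s$ and indices $i\le j$, the query $\Fan(s,i,j)$ is true if $s\in C_u$ for all $i\le u\le j$ and the horizontal line through $s$ meets at most four of the triangles $a_{u-1}a_ua_{u+1}$ with $i\le u\le j$.
For $i>j$ the query is true.
\end{definition}

\begin{theorem}\label{thm:fan}
Sequences of at most $n$ entries can be stored in balanced trees, called \emph{fan trees}, so that splitting a sequence, concatenating two sequences and changing an entry take $O(\log^3n)$ time, and a $\Fan$ query takes $O(\log^2n)$ time.
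Finding an entry by rank, the rank or the tree of an entry, or the next blank takes $O(\log n)$ time.
All bounds are worst case.
\end{theorem}
\begin{proof}
The entries are the leaves of an AVL tree with parent pointers, and we identify a node with its interval $I$ of indices.
A node stores its numbers of leaves and blanks, the extreme heights of the sites in its triples, and $G_I$.

Let $I$ have children $A$ and $B$.
On $G_I$ we have $L_I=\max(L_A,L_B)$ and $R_I=\min(R_A,R_B)$.
By Lemma~\ref{lem:order}, there is a height below which $L_I=L_B$ and above which $L_I=L_A$, and there is a similar height for $R_I$.
The node stores these two \emph{splitters}.
Since $G_I\subseteq G_A\cap G_B$, one descent from $I$ finds the arc that forms $L_I$, or $R_I$, at and just above a given height of $G_I$.
Each node also stores the same information for the plane rotated by $\pi$.

\emph{Computing a node from its children.}
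Suppose that an unknown height $y^*$ can be compared with any given height in $O(\log n)$ time.
We perform the descents for $L_A$, $L_B$, $R_A$ and $R_B$ at $y^*$, with one comparison per level.
In $O(\log^2n)$ time this yields an interval that contains $y^*$ and on which each of the four functions is a single arc.
In each application below, $y^*$ can then be computed in constant time.

First we compute $G_I$.
It is the subset of $G_A\cap G_B$ on which the concave function $w=\min(R_A,R_B)-\max(L_A,L_B)$ is positive.
If $w(y)>0$, then $y$ lies between the ends of $G_I$.
Otherwise $G_I$ lies above $y$ if the right derivative of $w$ at $y$ is positive, and below $y$ if not.
Two searches therefore find the ends of $G_I$ or show that it is empty.

Next we compute the splitters.
To compare the left splitter with $y\in G_I$, we compare $L_A$ and $L_B$ just above $y$.
Different indices give different lines and circles, so this comparison is strict, unless both functions are identically $-\infty$, in which case any splitter works.
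By Lemma~\ref{lem:order}, the outcome tells on which side of $y$ the splitter lies.
The right splitter is found in the same way.

An operation changes $C_u$ for $O(1)$ leaves and restructures $O(\log n)$ nodes.
We recompute the affected nodes from the bottom up in $O(\log^3n)$ time.

\emph{Queries.}
We cover $[i,j]$ by $O(\log n)$ nodes, and answer false if one of its triples is incomplete or contains a blank.
If all sites of a node $I$ are higher than $s$, we test whether $s\in W_I$ with two descents.
If all are lower, we use the rotated copy.
Otherwise we pass to both children, and at a leaf we test $s\in C_u$ directly.
A node of this last kind contains a leaf whose triangle meets the horizontal line through $s$, because consecutive triples overlap.
We search depth first and answer false on reaching a fifth such leaf.
Hence $O(\log n)$ nodes are visited, each in $O(\log n)$ time.
\end{proof}

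\section{Computing the update}\label{sec:ds}

We now describe the data structure, show how it carries out a given plan, and then show how it finds the plans of deletions and insertions.
We use one external tool.

\begin{lemma}[Chan~\cite{Chan20}]\label{lem:chan}
A set of at most $n$ points in $\mathbb R^3$ can be maintained deterministically in $O(\log^4n)$ amortized time per insertion or deletion, so that the extreme point in a given direction can be found in $O(\log^2n)$ time.
\end{lemma}

By the lifting map, the same bounds hold for finding the site nearest to a query point, and for finding a disc of a dynamic family that contains a query point (see~\cite{ABIL,CCG}).
Coinciding discs are stored once.

We also need \emph{gift wrapping}: given a directed Delaunay edge $ab$ and a point on its Voronoi edge, find the third vertex of the triangle to the left of $ab$.
This takes $O(\log^4n)$ time by parametric search~\cite{Megiddo}.
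Indeed, the answer is the site nearest to a point on the bisector just beyond the appropriate end of the Voronoi edge.
Chan's query consists of planar point locations and comparisons of distances, with $O(\log^2n)$ sign tests in total.
We run it for this unknown point.
A test changes sign at $O(1)$ points of the bisector, and an ordinary query tells whether such a point is on the Voronoi edge.

\subsection{The Voronoi diagram}

Besides the explicit diagram and a nearest-neighbor structure for the sites, we store the following.

\emph{Entries.}
Each site has a timestamp, which is renewed from time to time; a site with a later timestamp is \emph{younger}.
The darts of a site $s$ are the leaves of a fan tree, with the cycle cut at an arbitrary place.
The entry of the dart of $s$ on the edge $st$ is $t$ if $s$ is younger than $t$, and is blank otherwise.
In either case, $t$ can be found in $O(\log n)$ time by climbing from the twin.
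Thus a binary search among the edges or triangles around a site takes $O(\log^2n)$ time.

\emph{Blocks and pieces.}
A Delaunay triangle is \emph{owned} by its youngest vertex.
The triangles owned by a site $t$ are partitioned into \emph{blocks}, which $t$ keeps in a search tree.
A block consists of consecutive triangles around $t$ whose angles at $t$ sum to less than $\pi$.
Each block is partitioned into \emph{pieces} of consecutive triangles.
A new block is a single piece, and the only change ever made to a piece is to halve it by number of triangles.

Consider a piece formed by the triangles $ta_0a_1,\dots,ta_{k-1}a_k$.
Its \emph{wedge} is the open angle at $t$ from $a_0$ to $a_k$, and its \emph{guard} is the disc of $ta_0a_k$.
For each piece, we store the guard and the discs of the first and last triangles in one global structure from Lemma~\ref{lem:chan}.
There are $O(n)$ such discs at any time.

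\begin{lemma}\label{lem:guard}
\textup{(i)} The three discs of a piece cover the discs of all its triangles.
\textup{(ii)} A point that is in the guard but in neither of the other two discs lies in the wedge.
\end{lemma}
\begin{proof}
The circumcenters $c_1,\dots,c_k$ of the triangles are consecutive vertices of the cell of $t$.
The center $g$ of the guard is the intersection of the lines that support the edge before $c_1$ and the edge after $c_k$.
As the wedge has angle less than $\pi$, we have
\[
g=c_1+\alpha\,(a_0-t)^\perp,\qquad c_k=g+\beta\,(a_k-t)^\perp\qquad\text{with }\alpha,\beta\ge0,
\]
and by convexity all $c_u$ lie in the triangle $c_1gc_k$.
A disc whose boundary passes through $t$ contains a point $z$ if and only if its center is in the open halfplane of points closer to $z$ than to $t$.
If this halfplane contains some $c_u$, it contains a corner of the triangle, which proves (i).
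If it contains $g$ but neither $c_1$ nor $c_k$, then $\langle(a_0-t)^\perp,z-t\rangle>0>\langle(a_k-t)^\perp,z-t\rangle$, which proves (ii).
\end{proof}

\subsection{Carrying out a plan}

To \emph{refresh} a site $s$, we discard its blocks and make it the youngest site.
For each blank dart of $s$, say on the edge $st$, we then perform a \emph{reversal}:
\begin{itemize}
\item write $t$ into this dart and make its twin blank;
\item discard the blocks of $t$ that contain a triangle incident to $st$, and form at most two new blocks from their other triangles.
\end{itemize}
The triangles at $s$ remain outside all blocks until the end of the update.
An update consists of four steps.
\begin{enumerate}
\item Find the plan. For a deletion, first refresh $q$ and remove it from the nearest-neighbor structure.
\item Refresh every site of $Z\setminus\{q\}$.
\item Change the diagram as in Lemma~\ref{lem:cost}, with $O(K)$ splits followed by $O(K)$ concatenations of fan trees. An inserted site becomes the youngest and enters the nearest-neighbor structure. New darts receive entries according to the timestamps.
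\item Partition the triangles owned by sites of $Z$ into new blocks.
\end{enumerate}

We charge $O(\log^4n)$ time to each piece when it is created.
This pays for storing its discs and for later finding and removing them.

\begin{lemma}\label{lem:execute}
Given the correct plan, these steps restore all invariants.
An update with $f$ reversals creates $O(K+f)$ blocks, and the refreshes and Steps~3 and~4 take $O((K+f)\log^4n)$ amortized time.
\end{lemma}
\begin{proof}
After Step~2, the sites of $Z$ are younger than all others, and no block contains a triangle with a vertex in $Z$.
By Lemma~\ref{lem:runs}, every triangle removed or created in Step~3 has a vertex in $Z$.
Hence the remaining blocks stay valid.

If $a$ belongs to a run, its edge to the hub is exchanged with its edge to $q$, or conversely.
Both before and after the exchange, the dart of $a$ is blank and its twin has entry $a$.
So all entries are correct after Step~3, although nothing stored at $a$ has been touched.

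At that point, a blank dart of a site of $Z$ lies on an edge with both ends in $Z$.
By planarity there are $O(K)$ such darts.
A site owns exactly the triangles between two consecutive darts that are not blank, so the triangles of Step~4 form $O(K)$ intervals.
A greedy binary search cuts each interval into at most five blocks.
The time bound follows from Theorem~\ref{thm:fan} and Lemma~\ref{lem:chan}.
\end{proof}

Let $K^*$ denote the total cost of the sequence of updates, and note that $K^*\ge N$.

\begin{lemma}\label{lem:reversals}
The total number of reversals is $O(K^*\log n)$.
\end{lemma}
\begin{proof}
Direct each Delaunay edge toward its younger end, so that refreshing $s$ reverses exactly the edges that leave $s$.
For the analysis only, we keep a \emph{reference} orientation with all out-degrees at most $6$.
Let $\Phi$ be the number of edges on which the two orientations disagree; initially $\Phi=0$.
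If a refresh reverses $f$ edges, at most $6$ of them agreed with the reference, so $\Phi$ increases by at most $12-f$.
An update makes at most $|Z|$ refreshes.

In Step~3, identify the edge from a vertex of a run to its hub with the edge from that vertex to $q$, keeping its direction in both orientations.
Give each new edge the same direction in both.
This does not increase $\Phi$, and it does not change the reference out-degree of any site outside $Z$.
The reference out-degrees in $Z$ sum to $O(K)$.

We now repair the reference orientation.
Let $v$ have out-degree more than $6$, and let $V_i$ be the set of sites reachable from $v$ in at most $i$ steps.
If all sites of $V_i$ have out-degree at least $6$, then $V_{i+1}$ spans at least $6|V_i|$ edges, and planarity gives $|V_{i+1}|\ge2|V_i|$.
Hence a path of length $O(\log n)$ leads from $v$ to a site of out-degree at most $5$.
Reversing this path lowers the out-degree of $v$ and creates no new excess.
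After $O(K)$ such repairs all out-degrees are at most $6$, and $\Phi$ has grown by $O(K\log n)$.
Summing over all updates proves the lemma, since $\Phi\ge0$.
\end{proof}

\subsection{Finding the plan of a deletion}

After $q$ has been refreshed, its fan tree lists the vertices $a_1,\dots,a_m$ of $P$ without blanks.
The nearest-neighbor structure holds $S$.
We can thus find the apex of any one side of $P$ by gift wrapping, starting from the circumcenter of that side and $q$.

\begin{lemma}\label{lem:stretch}
Let $i<j$, and let the side $a_ia_{i+1}$ have apex $s$.
All sides from $a_i$ to $a_j$ have apex $s$ if and only if $a_{j-1}a_j$ has apex $s$ and $\Fan(s,i+1,j-1)$ is true.
\end{lemma}
\begin{proof}
Suppose that all these sides have apex $s$.
By Observation~\ref{obs:local}, $s\in C_u$ for $i<u<j$.
The triangles $sa_ua_{u+1}$ do not overlap, so each horizontal ray from $s$ crosses at most one of these sides.
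Each side belongs to at most two triples, so the query is true.

Conversely, suppose that both conditions hold.
Then $s$ is not among $a_i,\dots,a_j$, since $a_u\notin C_u$ and the apex of a side is not one of its ends.
The edges $sa_i$ and $sa_j$ bound a triangulated subpolygon $s,a_i,\dots,a_j$ of $P$.
Suppose that one of its diagonals avoids $s$.
This diagonal cuts off a part that does not contain $s$, and that part contains a triangle $a_{u-1}a_ua_{u+1}$ with $i<u<j$.
This is a counterclockwise triangle of $\DT(S)$, so its disc does not contain $s$, contrary to $s\in C_u$.
Hence all diagonals of the subpolygon end at $s$.
\end{proof}

\begin{lemma}\label{lem:deletion}
Once $q$ is refreshed, the plan of a deletion can be found in $O(K\log^5n)$ time.
\end{lemma}
\begin{proof}
Start with $i=1$.
Find the apex $s$ of $a_ia_{i+1}$, and use binary search with Lemma~\ref{lem:stretch} to find the largest $j\le m$ such that all sides from $a_i$ to $a_j$ have apex $s$.
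If $j<m$, continue with $i=j$.
In that case the apex changes at $a_j$, so $a_j$ is not preserved.
There are therefore at most $K$ rounds, each taking $O(\log^5n)$ time.
After one more gift wrapping for the side $a_ma_1$, we know $Z$, the runs and their hubs.

To list the diagonals at $z\in Z\setminus\{q\}$, we turn counterclockwise around $z$ by repeated gift wrapping, starting from the side of $P$ that leaves $z$.
On reaching the first vertex of a run with hub $z$, we jump to the site of $Z$ that follows the run.
Apart from one step per site, every step produces an item of the plan, so there are $O(K)$ steps.
\end{proof}

\subsection{Finding the plan of an insertion}

The conflict triangles around a site $t$ are consecutive.
If there are any, they include the triangle entered by the ray from $t$ toward $q$, because the segment $tq$ lies in $P$.
They do not include a triangle entered by the opposite ray, because $t$ is on the boundary of its disc.
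Hence binary search finds this \emph{conflict interval} of $t$ in $O(\log^2n)$ time.

We repeatedly ask for a stored disc that contains $q$ and remove the discs of its piece, until no such disc remains.
For each piece found, we use the conflict interval of its owner to test whether its block contains a conflict triangle.
If it does, we put the owner in a set $U$; this block will be discarded in Step~2.
If it does not, we call the event a \emph{false alarm}.
In a false alarm, $q$ lies only in the guard, so the piece has at least two triangles.
We halve it and store the discs of the two halves.

In both cases the piece ceases to exist during this update, so its charge pays for the work.
By Lemma~\ref{lem:guard}(i), every conflict triangle has a vertex in $U$.

\begin{lemma}\label{lem:insertion}
Given $U$, the plan of an insertion can be found in $O((K+|U|)\log^2n)$ time.
\end{lemma}
\begin{proof}
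The order of the vertices along $P$ is their angular order around $q$.
We sort $U$ in this order and walk once around $P$ in a sequence of \emph{stops}, starting at a site of $U$.

From a stop $x$, use its conflict interval to find the side $xb_1$ that leaves $x$ and the apex $s$ of this side.
If $b_1\in U$, it is the next stop.
Otherwise, let $o$ be the first site of $U$ after $b_1$.
Let $b_1,b_2,\dots$ be the neighbors of $s$ from $b_1$ to the end of the conflict interval of $s$.
They appear in this order along $P$.
The next stop is the last $b_i$ that strictly precedes $o$, and we find it by binary search.

We claim that $b_ub_{u+1}$ is a side of $P$ for $1\le u<i$.
If it were a diagonal, the conflict triangle on its other side from $s$ would have all its vertices between $b_u$ and $b_{u+1}$, inclusive.
None of them would be in $U$, which is impossible.
Hence the skipped vertices $b_1,\dots,b_{i-1}$ are preserved, and their diagonals lead to $s$.

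The side entering $b_i$ has apex $s$.
If $b_i$ is preserved, the side leaving it also has apex $s$.
That side is then $b_ib_{i+1}$, and $b_{i+1}=o$ by the choice of $i$.
Thus every stop is in $U$, or immediately precedes a site of $U$, or is not preserved.
There are at most $2|U|+K$ stops.

Testing which stops are preserved gives $Z$, the runs and their hubs.
Finally, we scan the conflict interval of each site of $Z\setminus\{q\}$, jumping over runs as in Lemma~\ref{lem:deletion}.
\end{proof}

\subsection{Completing the analysis}

A single insertion can cause many more than $K$ false alarms.
The next lemma shows that they are nevertheless rare overall.

\begin{lemma}\label{lem:alarms}
If $M$ blocks are created during $N$ updates, then there are $O((M+N)\log^2n)$ false alarms.
\end{lemma}
\begin{proof}
Call a block \emph{quiet} at an update if it exists when the update begins and the update does not insert a site into the disc of one of its triangles.
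Such an insertion would discard the block.
So the updates at which a block is quiet form an interval, and all false alarms of its pieces occur in that interval.

Consider the dyadic intervals of length at most $n$ contained in $\{1,\dots,N\}$.
Partition the quiet interval of each block into maximal intervals of this family, and let $\mathcal B_I$ be the set of blocks that use $I$.
A block uses $O(\log n)$ intervals of length at most $n/2$.
For a longer interval, $|\mathcal B_I|\le 2n=O(|I|)$, because the blocks of $\mathcal B_I$ exist simultaneously.
Therefore
\begin{equation}\label{eq:dyadic}
\sum_I\bigl(|\mathcal B_I|+|I|\bigr)=O((M+N)\log n).
\end{equation}

The \emph{depth} of a piece is the number of halvings that produced it from its block; it is at most $\lceil\log_2n\rceil$.
Fix $I$ and a depth $h$.
Let $X$ consist of the owners of the blocks in $\mathcal B_I$ and the points inserted during $I$.
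No point of $X$ lies in the disc of a triangle of these blocks.
For the inserted points, this holds because the blocks are quiet.
For the owners, it holds because they are all present when $I$ begins, and the triangles are Delaunay at that time.

Consider a false alarm during $I$ at a piece of depth $h$, in a block of $\mathcal B_I$ with owner $t$.
The guard contains a point of $X$, so its center is outside the cell of $t$ in $\VD(X)$.
The center is thus closer to some neighbor $z$ of $t$ in $\VD(X)$ than to $t$, which means that $z$ lies in the guard.
By Lemma~\ref{lem:guard}(ii), $z$ lies in the wedge of the piece.
We charge the false alarm to the pair $(t,z)$.

The pieces of depth $h$ in the blocks of $\mathcal B_I$ owned by $t$ have disjoint wedges, and a piece has at most one false alarm.
Hence no pair is charged twice.
Since $\VD(X)$ is planar, there are at most $6|X|\le6(|\mathcal B_I|+|I|)$ pairs.
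Summing over all depths and applying~\eqref{eq:dyadic} completes the proof.
\end{proof}

By Lemmas~\ref{lem:execute} and~\ref{lem:reversals}, the algorithm creates $M=O(K^*\log n)$ blocks.
By Lemma~\ref{lem:alarms}, it creates $O(K^*\log^3n)$ pieces, and their charges sum to $O(K^*\log^7n)$.
Each site put into a set $U$ corresponds to a discarded block, so the sizes of these sets sum to at most $M$.
By Lemmas~\ref{lem:execute}, \ref{lem:reversals}, \ref{lem:deletion} and~\ref{lem:insertion}, all other work takes $O(K^*\log^5n)$ time.
Together with Lemma~\ref{lem:cost}, this proves our main result.

\begin{theorem}\label{thm:main}
The Voronoi diagram of at most $n$ sites in the plane can be maintained explicitly and deterministically under any online sequence of insertions and deletions.
An update of cost $K$ changes $O(K)$ pointers of the diagram, which is optimal, and takes $O(K\log^7n)$ amortized time.
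Between updates, the degree of a site, its $k$-th neighbor and the position of a Voronoi vertex can be found in $O(\log n)$ time, and the cell containing a query point in $O(\log^2n)$ time.
\end{theorem}

If every deleted site has survived at least $\sqrt n$ updates, then $\nu\le N/\sqrt n$.
If all insertions precede all deletions, then $\nu\le1$.
Theorem~\ref{thm:comb} therefore yields the following.

\begin{corollary}
Any sequence of $N$ updates is processed in $O((N\sqrt n+\nu n)\log^7n)$ time.
In particular, the amortized time per update is $O(\sqrt n\log^7n)$ in the incremental, decremental and sliding-window settings, and whenever no site is deleted within $\sqrt n$ updates of its insertion.
\end{corollary}

\begin{thebibliography}{99}\small

\bibitem{ACHM} P.~K. Agarwal, R.~Cohen, D.~Halperin, and W.~Mulzer. Maintaining the union of unit discs under insertions with near-optimal overhead. arXiv:1903.10943, 2019.

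\bibitem{AGSS} A.~Aggarwal, L.~J. Guibas, J.~Saxe, and P.~W. Shor. A linear-time algorithm for computing the Voronoi diagram of a convex polygon. \emph{Discrete Comput. Geom.}, 4, 1989.

\bibitem{ABIL} S.~R. Allen, L.~Barba, J.~Iacono, and S.~Langerman. Incremental Voronoi diagrams. \emph{Discrete Comput. Geom.}, 58, 2017. arXiv:1603.08485.

\bibitem{Aronov} B.~Aronov, P.~Bose, E.~D. Demaine, J.~Gudmundsson, J.~Iacono, S.~Langerman, and M.~Smid. Data structures for halfplane proximity queries and incremental Voronoi diagrams. In \emph{Proc. LATIN}, 2006. arXiv:cs/0512091.

\bibitem{AIKLZ} E.~Arseneva, J.~Iacono, G.~Koumoutsos, S.~Langerman, and B.~Zolotov. Sublinear explicit incremental planar Voronoi diagrams. arXiv:2007.01686, 2020.

\bibitem{deBerg} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.

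\bibitem{BF} G.~S. Brodal and R.~Fagerberg. Dynamic representations of sparse graphs. In \emph{Proc. WADS}, 1999.

\bibitem{CCG} S.~Cabello, T.~M. Chan, and P.~Giannopoulos. Delaunay triangulations with predictions. arXiv:2601.08106, 2026.

\bibitem{Chan10} T.~M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. \emph{J. ACM}, 57(3), 2010.

\bibitem{Chan20} T.~M. Chan. Dynamic geometric data structures via shallow cuttings. \emph{Discrete Comput. Geom.}, 64, 2020. arXiv:1903.08387.

\bibitem{Devillers} O.~Devillers. On deletion in Delaunay triangulations. \emph{Int. J. Comput. Geom. Appl.}, 12, 2002.

\bibitem{DMT} O.~Devillers, S.~Meiser, and M.~Teillaud. Fully dynamic Delaunay triangulation in logarithmic expected time per operation. \emph{Comput. Geom.}, 2, 1992.

\bibitem{KS} H.~Kaplan and S.~Solomon. Representations of sparse distributed networks: a locality-sensitive approach. arXiv:1802.09515, 2018.

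\bibitem{Megiddo} N.~Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J. ACM}, 30(4), 1983.

\bibitem{OvL} M.~H. Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{J. Comput. Syst. Sci.}, 23, 1981.

\bibitem{Rote} G.~Rote. The convergence rate of the sandwich algorithm for approximating convex functions. \emph{Computing}, 48, 1992.

\end{thebibliography}

\end{document}
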